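\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Partitioning Tree Drawings\\ into Greedily Routable Regions:\\ A Short Proof and a Cubic Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane straight-line drawing of a tree is a greedily routable region (GRR) if one can travel along it from any point to any other while steadily approaching the destination. N\"ollenburg, Prutkin and Rutter proved that a tree drawing with $n$ vertices can be partitioned into the fewest GRRs in $O(n^6)$ time, if the contacts between GRRs are required to be non-crossing, or to be proper.

We give a short, self-contained proof of this theorem, which also lowers the running time to $O(n^3)$. It rests on one geometric fact: a tree drawing is a GRR as soon as the paths between its cyclically consecutive leaves are. Choosing a GRR thereby becomes a shortest-path problem.
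\end{abstract}

\section{Introduction}

Greedy routing in a sensor network passes each message to a node closer to its destination, and it fails when there is no such neighbor. Tan and Kermarrec~\cite{tk} proposed to cut the area of the network into \emph{greedily routable regions (GRRs)}, inside which a message can always make progress. Routing tables grow with the number of regions, so this number should be minimized. They proved that doing so is NP-hard for polygons with holes.

N\"ollenburg, Prutkin and Rutter~\cite{npr} studied the same problem for plane straight-line drawings of graphs. In this setting the GRRs are the increasing-chord drawings of trees, which were investigated by Alamdari et al.~\cite{acglp} following work of Icking et al.~\cite{ikl} on self-approaching curves. The problem is NP-complete even for trees if two GRRs may cross at a vertex~\cite[Theorem~2]{npr}. In contrast, the main algorithmic result of that paper solves it for trees in $O(n^6)$ time when all contacts must be non-crossing, and also when they must be proper~\cite[Theorems~3 and~4]{npr}. We know of no later simplification of this result.

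The original proof builds GRRs by merging smaller ones. A merging lemma~\cite[Lemma~6]{npr}, proved by a case analysis of edge directions, shows that only the two outermost paths of each piece need to be tested. The resulting dynamic program has seven tables and eight recurrences. It treats separately the degrees $1$ to $4$ that a vertex can have in a GRR, and it uses the classification of increasing-chord trees from~\cite{acglp}.

\paragraph{Contributions.}
We reprove Theorems~3 and~4 of~\cite{npr}, with running time $O(n^3)$. First, we show by an extremal argument that a tree is increasing-chord if and only if the paths between its consecutive leaves are (Lemma~\ref{lem:leaves}). Next, we observe that the cost of partitioning what a GRR leaves over is a sum over consecutive leaves as well. The best GRR is therefore a shortest path through its leaves. This gives a dynamic program with two tables and three recurrences, which needs neither a degree bound nor a classification.

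The insight that outermost paths suffice is due to~\cite{npr}, and Lemma~\ref{lem:leaves} sharpens their merging lemma. Indexing subproblems by intervals of a tour around the tree is a standard device, used for example by Klein~\cite{klein} for tree edit distance. Lemma~\ref{lem:normal} and the subdivision in Section~\ref{sec:split} are also known; we include their proofs, so that no argument below depends on a cited result. We do not revisit the hardness results or the polygon approximation of~\cite{npr}.

\section{Preliminaries}

Every tree in this paper has at least one edge and is given by a plane straight-line drawing, which we regard as a set of points. A path in a tree may start or end inside an edge. As usual, an arithmetic operation on coordinates takes constant time.

\subsection{Greedily routable regions}

\begin{definition}[GRR]
A path is \emph{increasing-chord} if $|bc|\le|ad|$ whenever the points $a,b,c,d$ appear on it in this order. A tree is \emph{increasing-chord}, or a \emph{GRR}, if all its paths are increasing-chord.
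\end{definition}

\begin{definition}[Conflict]
Let $p$ be a leaf of a tree $R$ or an interior point of an edge. The \emph{normal} at $p$ is the line through $p$ orthogonal to the edge containing $p$. If it contains a point $q\ne p$ of $R$, then $(p,q)$ is a \emph{conflict}.
\end{definition}

\begin{lemma}[\cite{ikl,acglp}]\label{lem:normal}
(i) If $(p,q)$ is a conflict, then the $p$-$q$ path is not increasing-chord. (ii) A tree that is not a GRR has a conflict $(p,q)$ in which $p$ is an interior point of an edge.
\end{lemma}

\begin{proof}
(i) The path starts at a right angle to $pq$, so a point $p'$ shortly after $p$ has $|p'q|>|pq|$.

(ii) Suppose that there is no such conflict, and move a point $p$ along a path. Whenever $p$ is inside an edge, all later points of the path lie ahead of its normal and all earlier points lie behind it. So $p$ approaches every later point and recedes from every earlier one. Hence $|bc|\le|ac|\le|ad|$ for all $a,b,c,d$ in this order.
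\end{proof}

\subsection{Types of contacts}

\begin{definition}[Non-crossing and proper partitions~\cite{npr}]
A \emph{GRR partition} of a forest is a partition of its edges into GRRs. Two GRRs \emph{cross} if some vertex has four incident edges that, in cyclic order, belong alternately to one and to the other. A partition is \emph{non-crossing} if no two of its GRRs cross. It is \emph{proper} if every vertex has degree at least~$2$ in at most one of its GRRs.
\end{definition}

\section{Trees}

Let $T$ be a plane straight-line drawing of a tree with $n$ vertices. We prove the following two theorems.

\begin{theorem}\label{thm:nc}
A minimum non-crossing GRR partition of $T$ can be computed in $O(n^3)$ time.
\end{theorem}

\begin{theorem}\label{thm:proper}
A minimum proper GRR partition of $T$ can be computed in $O(n^3)$ time.
\end{theorem}

Section~\ref{sec:leaves} contains the geometry. Section~\ref{sec:nc} proves Theorem~\ref{thm:nc}, and Section~\ref{sec:proper} adapts the proof to Theorem~\ref{thm:proper}.

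\subsection{Consecutive leaves}\label{sec:leaves}

The \emph{tour} of a tree is the closed walk that leaves each vertex by the edge following, counterclockwise, the edge by which it arrived. It traverses every edge twice and reverses exactly at the leaves. The leaves cut it into paths between cyclically consecutive leaves, which we call \emph{boundary paths}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!8] (0,2)--(0,0.6)--(1,0)--(3,0)--(4.5,0.5)--(4.857,2)--cycle;
\fill[black!25] (2.5,1)--(2,0)--(3,0)--(3.9,0.3)--cycle;
\draw[thick] (0,2.6)--(0,0.6)--(1,0)--(3,0)--(4.5,0.5)--(5,2.6);
\draw[thick] (2,0)--(2.5,1);
\draw[dashed] (0,2)--(4.857,2);
\draw[dashed] (0.5,2)--(3.9,0.3);
\fill (0,2) circle (1.5pt) node[left] {$p$};
\fill (4.857,2) circle (1.5pt) node[right] {$q$};
\fill (2.5,1) circle (1.5pt) node[above] {$t$};
\fill (3.9,0.3) circle (1.5pt) node[below] {$q'$};
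\node at (3.9,1.4) {$Q$};
\node at (2.8,0.38) {$Q'$};
\node at (2.5,-0.6) {(a)};
\begin{scope}[shift={(9,2.2)}]
\fill[black!25] (-0.9,-0.7)--(-1.9,-0.85)--(-1.8,-0.4)--cycle;
\fill[black!25] (-1.8,-1.4)--(-2.1,-2.1)--(-1.5,-2.1)--cycle;
\fill[black!25] (-0.9,-0.7)--(-1.15,-1.5)--(-0.65,-1.5)--cycle;
\fill[black!25] (1.1,-0.85)--(0.8,-1.55)--(1.4,-1.55)--cycle;
\fill[black!25] (0,0)--(1.5,-0.45)--(1.5,0)--cycle;
\draw[very thick] (-1.8,-1.4)--(0,0)--(1.1,-0.85);
\draw[very thick] (-0.9,-0.7)--(0,-1.4);
\fill (0,0) circle (1.8pt) node[above] {$v$};
\fill (-1.8,-1.4) circle (1.8pt) node[left] {$t_1$};
\fill (0,-1.4) circle (1.8pt) node[below] {$t_2$};
\fill (1.1,-0.85) circle (1.8pt) node[right] {$t_3$};
\node at (-0.3,-2.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A leaf inside the pocket $Q$ yields a smaller pocket $Q'$. (b) Schematic view of a subtree (thick) of a fan with top $v$, and of its five gaps (grey).}
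\label{fig}
\end{figure}

\begin{lemma}\label{lem:leaves}
A tree $R$ is a GRR if and only if all its boundary paths are increasing-chord.
\end{lemma}

\begin{proof}
Necessity is clear, so suppose that $R$ is not a GRR. Call a conflict $(p,q)$ \emph{tight} if the open segment $pq$ misses $R$. A conflict exists by Lemma~\ref{lem:normal}, and it becomes tight if we replace $q$ by the first point of $R$ met on the way from $p$ to $q$.

For a tight conflict, the segment $pq$ and the $p$-$q$ path $\pi$ bound a closed simple polygon $Q$, its \emph{pocket}; see Fig.~\ref{fig}a. Each component of $R\setminus\pi$ is attached to $\pi$, contains a leaf, and avoids $\partial Q$, so it lies entirely inside or entirely outside $Q$. In particular, $R\cap Q$ is connected. Choose a tight conflict whose pocket has the fewest leaves in its interior.

Suppose that a leaf $t$ lies in the interior of $Q$. Follow its normal in both directions to the first point of $R\cup pq$. The two points reached cannot both lie on $pq$, because $t$ is between them and $t\notin pq$. So one of them, $q'$, is in $R$, and $(t,q')$ is a tight conflict. The segment $tq'$ and the $t$-$q'$ path both lie in $Q$, and hence so does their pocket $Q'$. Since $t\in\partial Q'$, the pocket $Q'$ has fewer leaves in its interior than $Q$, a contradiction.

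Thus no leaf is in the interior of $Q$, and all of $R\setminus\pi$ is outside $Q$. All edges that branch off at inner vertices of $\pi$ therefore do so to the same side. Traversed in the appropriate direction, $\pi$ is then a piece of the tour without a reversal. So it lies in a boundary path, which is not increasing-chord by Lemma~\ref{lem:normal}(i).
\end{proof}

\subsection{Non-crossing contacts}\label{sec:nc}

Root $T$ at any vertex, and let $v_0,v_1,\dots,v_N$, with $N=2n-2$, be its tour starting and ending at the root. This is a depth-first traversal, and it orders the children of each vertex. \emph{Step} $m$ leads from $v_{m-1}$ to $v_m$. For vertices $s$ and $t$ we use the following notation.
\begin{itemize}
\item $\hat t$ is the last time at which the tour visits $t$.
\item $s\prec t$ means that $\hat s$ precedes the first visit to $t$. This relation is transitive, and two distinct vertices are comparable unless one is an ancestor of the other. We write $s\preceq t$ if $s\prec t$ or $s=t$.
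\item $s\sim t$ means that $s=t$ or the $s$-$t$ path is increasing-chord.
\end{itemize}

A \emph{branch} at $v$ consists of an edge from $v$ to a child and everything below that edge. A \emph{fan} with \emph{top} $v$ is a union of one or more consecutive branches at $v$. For $i\le j$, let $F[i,j]$ be the forest of the edges traversed twice between times $i$ and $j$. The edges traversed only once form the $v_i$-$v_j$ path. If $i<j$ and $v_i=v_j$, then $F[i,j]$ is a fan with top $v_i$, and its other vertices are the vertices $x$ with $i<\hat x<j$.

Let $c(F)$ be the minimum size of a non-crossing GRR partition of a forest $F$, and put $c[i,j]=c(F[i,j])$. Our goal is $c[0,N]$.

Let $R$ be a subtree of a fan $F$ that contains the top. A \emph{gap} of $R$ is a fan formed by a maximal run of consecutive branches of $F$, at a vertex of $R$, that have no edge in $R$; see Fig.~\ref{fig}b. The gaps partition the edges of $F$ outside $R$. A gap meets $R$ and the other gaps only in its top.

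\begin{lemma}\label{lem:gaps}
For every fan $F$,
\[
c(F)=1+\min_R\sum_{G\text{ gap of }R}c(G),
\]
where $R$ ranges over the GRRs in $F$ that contain the first edge of $F$ at its top.
\end{lemma}

\begin{proof}
Fix such an $R$. It contains the first edge at the top and the parent edge at each of its other vertices. Hence the gaps at a vertex $x$ of $R$ are exactly the nonempty sectors between cyclically consecutive edges of $R$ at $x$. It follows that a subtree of $F$ that is edge-disjoint from $R$ crosses $R$ if and only if it has edges in two gaps, and that subtrees of different gaps never cross. So the non-crossing partitions of $F$ that contain $R$ are obtained precisely by choosing a non-crossing partition of each gap.
\end{proof}

To minimize over $R$ efficiently, we use a second table. For $s\preceq t$ let
\[
d[s,t]=\min\Bigl\{\,\sum_{a=1}^{k-1}c[\hat t_a,\hat t_{a+1}]\;:\;
s=t_1\prec\dots\prec t_k=t,\ \ t_a\sim t_{a+1}\text{ for all }a<k\Bigr\},
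\]
with $\min\emptyset=\infty$. This is a shortest-path distance in an acyclic graph on the vertices of~$T$. Clearly $c[i,i]=0$ and $d[s,s]=0$.

\begin{lemma}\label{lem:rec}
The tables satisfy
\begin{align}
c[i,j]&=c[i,m-1]+c[m,j] &&\text{if } v_i\ne v_j,\label{eq:open}\\
d[s,t]&=\min_{x}\bigl(d[s,x]+c[\hat x,\hat t\,]\bigr) &&\text{if } s\prec t,\label{eq:chain}\\
c[i,j]&=1+\min_{s,t}\bigl(c[i,\hat s]+d[s,t]+c[\hat t,j]\bigr) &&\text{if } v_i=v_j=v,\ i<j.\label{eq:fan}
\end{align}
In \eqref{eq:open}, $m$ is any step with $i<m\le j$ along an edge of the $v_i$-$v_j$ path. In \eqref{eq:chain}, $x$ satisfies $s\preceq x\prec t$ and $x\sim t$. In \eqref{eq:fan}, $s\preceq t$ are vertices of $F[i,j]-v$ such that $s$ is in the first branch of $F[i,j]$, and $v\sim s$, $v\sim t$, $s\sim t$.
\end{lemma}

\begin{proof}
In \eqref{eq:open}, the tour stays on one side of the edge of step $m$ from time $i$ to $m-1$, and on the other side from time $m$ to $j$. So $F[i,j]$ is the vertex-disjoint union of $F[i,m-1]$ and $F[m,j]$. Recurrence~\eqref{eq:chain} picks the second-to-last vertex of the sequence.

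For \eqref{eq:fan}, let $F=F[i,j]$. The subtrees $R$ of $F$ that contain $v$ correspond bijectively to the nonempty sequences $t_1\prec\dots\prec t_k$ in $F-v$: the $t_a$ are the leaves of $R$ other than $v$, and $R$ is the union of the $v$-$t_a$ paths. The subtree $R$ contains the first edge of $F$ if and only if $t_1$ is in the first branch. Its leaves, in cyclic order, are $t_1,\dots,t_k$, possibly followed by $v$. By Lemma~\ref{lem:leaves}, it is therefore a GRR if and only if
\[
t_a\sim t_{a+1}\ \text{ for all } a<k,\qquad v\sim t_1,\qquad v\sim t_k,\qquad t_1\sim t_k .
\]
Indeed, all these paths lie in $R$, and they include all its boundary paths.

The times $\hat t_1,\dots,\hat t_k$ cut $[i,j]$ into $k+1$ pieces. During $[i,j]$ the tour consists of steps along $R$ and of complete tours of gaps. The step after time $\hat t_a$ is along $R$, so each gap is toured within one piece. Between the two traversals of an edge of $R$ lies some time $\hat t_a$, so no piece traverses an edge of $R$ twice. Hence the forest of a piece is the union of the gaps toured in it. These gaps are vertex-disjoint, since between two gaps with the same top some edge of $R$ is traversed twice. Thus
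\[
\sum_{G\text{ gap of }R}c(G)=c[i,\hat t_1]+\sum_{a=1}^{k-1}c[\hat t_a,\hat t_{a+1}]+c[\hat t_k,j].
\]
Substitute this into Lemma~\ref{lem:gaps}. For fixed $s=t_1$ and $t=t_k$, the minimum of the middle sum is $d[s,t]$, which gives \eqref{eq:fan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
We first tabulate $\sim$. By Lemma~\ref{lem:normal}, a path with at least two edges is increasing-chord if and only if both paths obtained by deleting one end edge are, and no normal at an interior point of one end edge meets the other. Processing the paths by their number of edges, this takes $O(n^2)$ time in total.

Next, we fill in the entries $c[i,j]$ by increasing $j-i$, and we compute $d[s,t]$ directly after $c[\hat s,\hat t\,]$. Each recurrence then uses only known entries. There are $O(n^2)$ entries, and each use of \eqref{eq:open} or \eqref{eq:chain} takes $O(n)$ time. A term of \eqref{eq:fan} is determined by the triple $(j,s,t)$, because $i$ is the time at which the tour starts the branch at $v_j$ containing $s$. So all uses of \eqref{eq:fan} together take $O(n^3)$ time. Tracing back the minimizing choices from $c[0,N]$ yields the leaves of each GRR of an optimal partition.
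\end{proof}

\subsection{Proper contacts}\label{sec:proper}

Call a fan \emph{full} if it contains all branches at its top. For a fan $F$, we redefine $c(F)$ as the minimum size of a proper GRR partition of $F$, with one extra condition: if $F$ is not full, its top must be a leaf of every GRR containing it. Repeated splitting as in \eqref{eq:open} shows that each $F[i,j]$ is a vertex-disjoint union of fans, and we let $c[i,j]$ be the sum of their values. The table $d$ is defined from $c$ as before. Then \eqref{eq:open} and \eqref{eq:chain} remain valid. Since $T$ is a full fan, the goal is still $c[0,N]$.

\begin{lemma}\label{lem:proper}
Let $F=F[i,j]$ be a fan with top $v$.
\begin{enumerate}
\item[(i)] If $F$ is full or a single branch, then \eqref{eq:fan} holds without the requirement that $s$ be in the first branch.
\item[(ii)] Otherwise, $c[i,j]=c[i,m]+c[m,j]$ for any $m$ with $i<m<j$ and $v_m=v$.
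\end{enumerate}
\end{lemma}

\begin{proof}
In case (ii), no GRR may use two branches, and neither of the two smaller fans is full. In case (i), it suffices to prove the formula of Lemma~\ref{lem:gaps} with $R$ ranging over all GRRs in $F$ that contain $v$. Recurrence~\eqref{eq:fan} then follows as before, since its derivation used only this formula and the additivity of $c$ over vertex-disjoint fans.

Take such an $R$ together with optimal partitions of its gaps, and let $x$ be a vertex of~$R$. If a gap at $x$ is full, then it is the only gap at $x$, and $x$ is a leaf of $R$. If no gap at $x$ is full, then $x$ is a leaf of every other GRR containing it. So we obtain a proper partition of~$F$. The extra condition is void if $F$ is full and automatic if $F$ is a single branch.

Conversely, take an optimal partition of $F$. Let $R$ be the GRR with degree at least~$2$ at $v$ or, if there is none, any GRR containing $v$. Let $x$ be the top of a gap that is not full. Then either $x=v$, or $R$ contains both the parent edge and a child edge at $x$. In both cases, $x$ is a leaf of every other GRR containing it. Gaps that share a top are not full, so every other GRR lies in a single gap. Each gap $G$ thus receives a partition of the kind counted by $c(G)$.
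\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Use the algorithm of Theorem~\ref{thm:nc}, with Lemma~\ref{lem:proper} for the fans. Case~(i) applies to at most $2n$ fans and takes $O(n^2)$ time for each. Case~(ii) takes $O(n)$ time for each of $O(n^2)$ fans.
\end{proof}

\subsection{Splitting edges}\label{sec:split}

One may also allow GRRs to meet at interior points of edges. For this variant the bound in~\cite[Corollaries~2 and~3]{npr} is $O(n^{12})$. The subdivision and the exchange argument below are those of~\cite[Lemma~3]{npr}.

\begin{corollary}
If edges may be split at arbitrary points, a minimum non-crossing GRR partition and a minimum proper GRR partition of $T$ can be computed in $O(n^6)$ time.
\end{corollary}

\begin{proof}
Through both endpoints of every edge of $T$, draw the lines orthogonal to that edge. Subdivide $T$ wherever these lines cross its edges. The resulting tree $T_s$ has $O(n^2)$ vertices. By Theorems~\ref{thm:nc} and~\ref{thm:proper}, it suffices to show that contacts at points other than vertices of $T_s$ can be removed one by one.

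Suppose that GRRs $R$ and $R'$ meet at an interior point $x$ of an edge $f$ of $T_s$. Move the segment $xy=R'\cap f$ from $R'$ to $R$, and discard $R'$ if it has no edge left. This removes the contact at $x$ and creates no new contact point. Since $y$ is a leaf of $R\cup xy$, the partition stays non-crossing or proper, respectively.

We check that $R\cup xy$ is a GRR using Lemma~\ref{lem:normal}. The normals at interior points of $xy$ miss $R$, because $R$ lies behind the normal at its leaf $x$. Now let $p$ be an interior point of an edge of $R$, and let $e$ be the edge of $T$ containing $p$. If $f\subseteq e$, the normal at $p$ misses $xy$. Otherwise, let $b$ be the endpoint through which the $p$-$x$ path leaves $e$, and let $H$ be the closed halfplane beyond the line orthogonal to $e$ at $b$. As $R$ has no conflict, $x$ lies beyond the normals at points of $pb$ arbitrarily close to $b$, so $x\in H$. The boundary of $H$ does not cross $f$. Hence $f\subseteq H$, whereas the normal at $p$ misses $H$.
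\end{proof}

\section{Conclusions}

Whether a subtree is a GRR, and what it costs to partition the rest, are both determined by its pairs of consecutive leaves. This gives the polynomial-time results of~\cite{npr} for trees by a single interval dynamic program, in cubic time.

\subsubsection*{Open questions}

Can the problem be solved in subcubic time, at least for proper contacts? Can edge splits be handled without building a subdivision of quadratic size? Our argument also does not settle the question from~\cite{npr} of whether a triangulated simple polygon can be partitioned optimally along its chords in polynomial time.

\end{document}
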